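\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\ess}{\spec_{\mathrm{ess}}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fu}{{\mathfrak u}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Curvings for the basic bundle gerbe]{Curvings for the basic bundle gerbe \\ on Fredholm unitaries and operator ideals}
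\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murray and Stevenson gave an explicit connection and curving on the basic bundle gerbe over the Schatten unitary groups $U_p(H)$ for $p\leq 2$. We remove all summability hypotheses by giving an explicit real analytic curving over the space of unitaries $g$ for which $1+g$ is Fredholm. No curving on this space is conjugation invariant, but we construct equivariant curvings over the unitary group of every Banach ideal, the compact operators included. An invariant real analytic curving exists exactly when the ideal lies in some Schatten class. The three-curvature can be the basic three-form on $U_p(H)$ exactly when $p\leq 3$. For $3<p<\infty$ its least possible growth is $\|g-1\|_p^{p-3}$, and our formulae attain this.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Bundle gerbes \cite{Mur} are geometric representatives of classes in $H^3(M,\ZZ)$. Once a bundle gerbe is equipped with a connection and a curving it has a three-curvature, which represents its class by a differential form, and a holonomy over closed surfaces. A central example lives on the unitary group $U(n)$, $n\geq 2$, where a generator of $H^3(U(n),\ZZ)$ is represented by the \emph{basic three-form}
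\begin{equation}\label{eq:nu}
\nu=-\frac{1}{24\pi^2}\tr(g^{-1}dg)^3 .
\end{equation}

Finite dimensional models of the corresponding basic gerbe were given by Gaw\k{e}dzki and Reis \cite{GR} for $SU(n)$ and by Meinrenken \cite{Mei} for all compact, simple, simply connected groups. Meinrenken and Mickelsson \cite{Mic} also described the gerbe on $SU(n)$ by determinants of eigenspaces. Murray and Stevenson \cite{MS} made this description global, and extended it to the groups $U_p(H)$ of unitaries $g$ with $g-1$ in the Schatten class $\cL_p$. Their main result \cite[Theorems 5.1 and 5.2]{MS} is that on $U(n)$, and on $U_p(H)$ for $1\leq p\leq 2$, the two-form
\begin{equation}\label{eq:MS}
\frac{1}{8\pi^2}\oint \log_z\xi\,\tr\left((\xi-g)^{-1}dg\,(\xi-g)^{-2}dg\right)d\xi
\end{equation}
is a curving with three-curvature $2\pi i\nu$. The restriction on $p$ is needed for the trace to exist. The equivariant class of this gerbe over $U(n)$ was later calculated by Murray, Roberts, Stevenson and Vozzo \cite{MRSV}.

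Some closed forms are known beyond this range. Quillen \cite{Qui} constructed character forms on $U_p(H)$ for finite $p$, and Carey and Mickelsson \cite{CM} gave closed odd forms on the groups attached to the weak Schatten ideals. In degree one there are the spectral flow formulae of Wahl \cite{Wahl} and of Alexander, Carey, Levitina and Rennie \cite{ACLR}, the latter again for $U_p(H)$ with $p$ finite. Curvings have been constructed for families of Dirac operators by Lott \cite{Lott}, by pullback from $U_1(H)$ by Carey and Wang \cite{CW}, and on a group of smoothing perturbations of the identity by Melrose and Rochon \cite{MR}.

The determinant lines themselves need no summability. They are defined over the space $\cU$ of \emph{Fredholm unitaries}, those $g$ for which $1+g$ is Fredholm. Our first result, Theorem~\ref{thm:fredholm}, is an explicit real analytic curving over the whole of $\cU$. Its three-curvature is
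$$
-\frac{i}{12\pi}\tr\Big[\big((k+g)^{-1}dg\big)^3-\big((k^{-1}+g)^{-1}dg\big)^3\Big],
$$
where $k$ is a fixed invertible operator, with eigenvalues in $(0,1)$, such that $1-k$ is self-adjoint and trace class. Note that $\cU$ is modelled on a space with no smooth partitions of unity, so the usual existence argument for curvings does not apply.

This curving depends on $k$ and is not invariant under conjugation. Theorem~\ref{thm:equiv} gives explicit equivariant curvings wherever the essential spectrum avoids a fixed arc about $-1$. This covers the unitary group $U_\cI$ of every Banach ideal $\cI$, and in particular $U_p(H)$ for all $1\leq p\leq\infty$. For $p<\infty$ there is also an equivariant real analytic curving, which is \eqref{eq:MS} when $p\leq 2$ and has three-curvature $2\pi i\nu$ when $p\leq 3$.

We then show that these ranges cannot be enlarged by any other choice of connection and curving. Over $\cU$ no three-curvature is conjugation invariant. Over $U_\cI$ it can be both invariant and real analytic if and only if $\cI\subset\cL_p$ for some $p<\infty$ (Theorem~\ref{thm:obstruction}). It can be the basic form, or left invariant, or merely bounded, if and only if $\cI\subset\cL_3$ (Corollary~\ref{cor:three}). More precisely, Theorem~\ref{thm:size} determines, up to a constant factor, the least possible size of the three-curvature for every ideal, and one curving is optimal for all ideals at once. On $U_p(H)$ with $3<p<\infty$ the optimal growth is $\|g-1\|_p^{p-3}$.

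Our three ways of regularising \eqref{eq:MS} have well known models in degree one. Comparison with a trace class perturbation is the idea behind perturbation determinants \cite{GK}, subtraction of a Taylor polynomial is the idea behind regularised determinants \cite{Simon}, and spectral cut-offs are used in \cite{Wahl}.

Section~\ref{sec:background} collects background, including a transgression formula which takes the place of the Weyl map calculation in \cite{MS}. Sections~\ref{sec:basic} and~\ref{sec:connection} extend the gerbe and its connection to $\cU$. The curvings are constructed in Sections~\ref{sec:curving} and~\ref{sec:equiv}, and the last two sections prove that the results are sharp. Two calculations are placed in appendices.

\section{Background material}\label{sec:background}

\subsection{Bundle gerbes}\label{sec:gerbes}

Manifolds are Banach manifolds, and forms are smooth and complex valued. Let $\pi\colon Y\to M$ be a surjective submersion with fibre products $Y^{[q]}$. A \emph{bundle gerbe} is a hermitian line bundle $L\to Y^{[2]}$ with an associative unitary product $L_{(y_1,y_2)}\otimes L_{(y_2,y_3)}\to L_{(y_1,y_3)}$. A \emph{bundle gerbe connection} is a connection on $L$ preserved by the product. If $F$ is its curvature, a \emph{curving} is a two-form $f$ on $Y$ with $\delta(f)=F$, where $\delta(f)(y_1,y_2)=f(y_2)-f(y_1)$. Then $df=\pi^*\omega$ for a closed three-form $\omega$ on $M$, the \emph{three-curvature}. If the connection is unitary and an imaginary curving is wanted, one can replace $f$ by $i\operatorname{Im}f$.

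For any connection and curving, $\omega/2\pi i$ represents the real Dixmier--Douady class. For finite dimensional $M$ this is proved in \cite{Mur}. It follows in general, in singular cohomology, by pulling back to closed oriented three-manifolds, since these represent all classes in $H_3(M,\ZZ)$.

Suppose a Lie group acts compatibly on $M$, $Y$ and $L$, preserving the product and a connection $\nabla$. For $A$ in its Lie algebra let $A^\#$ be the vector field with flow $e^{tA}$, and for a section $s$ put $(\Lie_As)(y)=\frac{d}{dt}\big|_{0}e^{-tA}s(e^{tA}y)$. The \emph{moment} of $\nabla$ is the function $\mu(A)=\Lie_A-\nabla_{A^\#}$ on $Y^{[2]}$. The following definition is as in \cite{Mei}.

\begin{definition}
An \emph{equivariant curving} is an invariant curving $f$ together with functions $b(A)$ on $Y$, linear and equivariant in $A$, such that $\delta(b(A))=\mu(A)$. Its \emph{equivariant three-curvature} is $\omega+\eta(A)$, where $\pi^*\eta(A)=db(A)-\iota_{A^\#}f$.
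\end{definition}

\subsection{Operator ideals}

Let $H$ be a complex Hilbert space with orthonormal basis $e_1,e_2,\dots$. We regard $U(n)$ as the group of unitaries fixing $e_j$ for $j>n$. A \emph{Banach ideal} is a non-zero proper two-sided ideal $\cI\subset B(H)$ with a complete norm such that $\|aXa'\|_\cI\leq\|a\|\|X\|_\cI\|a'\|$ and rank one projections have norm one. See \cite{GK,Simon} for the following facts. We have $\cL_1\subset\cI\subset\cL_\infty=\cK$, the compact operators, and any inclusion of Banach ideals is continuous. The norm of $X$ is a monotone function of its singular values $s_j(X)$.

The unitaries $g$ with $g-1\in\cI$ form a real analytic Banach Lie group $U_\cI$, whose Lie algebra $\fu_\cI$ consists of the skew-adjoint elements of $\cI$. For $r\geq1$ put
$$
\kappa_r(n)=\sup\Big\{\sum_{j\leq n}s_j(X)^r \;\Big|\; \|X\|_\cI\leq 1\Big\},\qquad \kappa=\kappa_3 .
$$
It is enough to take the supremum over positive diagonal $n\times n$ matrices. The sequence $\kappa_r$ is non-decreasing, satisfies $\kappa_r(3n)\leq3\kappa_r(n)$, and is bounded if and only if $\cI\subset\cL_r$. For $\cI=\cL_p$ with $3\leq p\leq\infty$ we have $\kappa(n)=n^{1-3/p}$ when $n\geq1$.

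\subsection{Functional calculus}\label{sec:calculus}

Let $\cA$ be a unital Banach algebra and write $R=(\xi-a)^{-1}$ for the resolvent of $a\in\cA$. Call an invertible $a$ \emph{tempered} if $\|a^j\|\leq C(1+|j|)^s$ for some $C$, $s$ and all $j\in\ZZ$. Its spectrum then lies in $U(1)$. For $h=\sum\hat h(j)\xi^j$ in $C^\infty(U(1))$ put $h(a)=\sum\hat h(j)a^j$ and $h'=\sum j\hat h(j)\xi^{j-1}$. The map $h\mapsto h(a)$ is a continuous homomorphism. Letting $\rho\uparrow1$ in
$$
\sum_j\hat h(j)\rho^{|j|}a^j=\frac1{2\pi}\int_0^{2\pi}h(e^{it})\left[(1-\rho e^{-it}a)^{-1}-(1-\rho^{-1}e^{-it}a)^{-1}\right]dt
$$
shows that $h(a)=0$ if $h$ vanishes near $\spec(a)$. So $h$ need only be given near $\spec(a)$. If it is holomorphic there, Runge's theorem shows that $h(a)$ is the usual Cauchy integral.

A triangular matrix with each diagonal entry equal to $a$ is again tempered, with the same spectrum. We can therefore define a linear map $T_h(X_1)$ and a bilinear map $T_h(X_1,X_2)$ by
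$$
h\begin{pmatrix}a&X_1&0\\0&a&X_2\\0&0&a\end{pmatrix}
=\begin{pmatrix}h(a)&T_h(X_1)&T_h(X_1,X_2)\\0&h(a)&T_h(X_2)\\0&0&h(a)\end{pmatrix}.
$$
Both vanish if $h$ vanishes near $\spec(a)$. For holomorphic $h$ they are
\begin{equation}\label{eq:T}
\frac1{2\pi i}\oint h(\xi)RX_1R\,d\xi\qquad\text{and}\qquad\frac1{2\pi i}\oint h(\xi)RX_1RX_2R\,d\xi .
\end{equation}
Multiplying matrices gives the Leibniz rules
\begin{equation}\label{eq:leibniz}
\begin{aligned}
T_{uv}(X_1)&=u(a)T_v(X_1)+T_u(X_1)v(a),\\
T_{uv}(X_1,X_2)&=u(a)T_v(X_1,X_2)+T_u(X_1)T_v(X_2)+T_u(X_1,X_2)v(a).
\end{aligned}
\end{equation}
For $h=\xi^j$ we have
\begin{equation}\label{eq:monomial}
T_{\xi^j}(X_1,X_2)=\sum_{r+s+t=j-2}a^rX_1a^sX_2a^t ,
\end{equation}
where $r,s,t$ are all non-negative if $j\geq0$ and all negative if $j<0$. This sum has at most $j^2$ terms.

Suppose that $a\colon M\to\cA$ is smooth and tempered, with locally uniform constants. Each derivative of $a^j$ then grows at most polynomially in $j$, locally uniformly. So the series defining $h(a)$ and $T_h$ can be differentiated term by term, and $d(h(a))=T_h(da)$. We write $S_h=T_h(da,da)$ for the $\cA$-valued two-form whose value on $v_1,v_2$ is $T_h(da(v_1),da(v_2))-T_h(da(v_2),da(v_1))$.

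\begin{lemma}\label{lem:transgression}
Let $\tau$ be a continuous trace on $\cA$, let $a\colon M\to\cA$ be smooth and put $\alpha=R\,da$. Then we have:

\noindent(a) $d\tau(\alpha^2R)=-\frac13\partial_\xi\tau(\alpha^3)$ wherever $\xi-a$ is invertible;

\noindent(b) if $a$ is locally uniformly tempered then $d\tau(S_h)=\frac13\tau(S_{h'}\,da)$ for every $h\in C^\infty(U(1))$.
\end{lemma}

\begin{proof}
We have $dR=\alpha R$ and $d\alpha=\alpha^2$, so $d(\alpha^2R)=\alpha^3R$. Also $\partial_\xi\alpha=-R\alpha$, so $\partial_\xi\tau(\alpha^3)=-3\tau(\alpha^3R)$. This proves (a). If $h$ is a Laurent polynomial, multiply (a) by $h$, integrate by parts round the boundary of an annulus containing $U(1)$, and use \eqref{eq:T}. This gives (b) for such $h$, and the general case follows by continuity.
\end{proof}

We will apply this to the Banach algebra
$$
\cD=\{(a,a')\in B(H)\times B(H)\mid a-a'\in\cL_1\},
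$$
with norm $\max(\|a\|,\|a'\|)+\|a-a'\|_1$. A pair is invertible in $\cD$ as soon as both entries are invertible. The identity $ac-a'c'=(a-a')c+a'(c-c')$ shows that $\tau(a,a')=\tr(a-a')$ is a continuous trace on $\cD$.

\section{The basic bundle gerbe}\label{sec:basic}

Order $U_0(1)=U(1)\setminus\{1\}$ by the argument in $(0,2\pi)$, and let $[z,w]$ denote the closed arc in $U_0(1)$ with endpoints $z$ and $w$. For a closed arc $J\subset U_0(1)$ containing $-1$, possibly a single point, put
$$
\cU_J=\{g\in U(H)\mid \ess(g)\cap J=\emptyset\},\qquad \cU=\cU_{\{-1\}} .
$$
These are open subsets of $U(H)$ in the norm topology, and $U_\cI\subset\cU_J\subset\cU$ for every $\cI$ and $J$. Define
$$
Y=\{(z,g)\in U_0(1)\times\cU\mid z\notin\spec(g),\ [-1,z]\cap\ess(g)=\emptyset\}.
$$
This is an open set. It maps onto $\cU$, because $-1$ is at worst an isolated point of $\spec(g)$.

Let $(z_1,z_2,g)\in Y^{[2]}$ with $z_1\geq z_2$. The spectrum of $g$ in $[z_1,z_2]$ consists of finitely many eigenvalues of finite multiplicity. The orthogonal projection onto the sum $E_{(z_1,z_2,g)}$ of their eigenspaces is
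\begin{equation}\label{eq:P}
P=\frac1{2\pi i}\oint_C(\xi-g)^{-1}d\xi,
\end{equation}
where $C$ is an anti-clockwise contour enclosing just this part of the spectrum. Locally $C$ can be kept fixed, so $P$ is smooth as a map into $B(H)$. It is also smooth as a map into $\cL_1$: near a point where it has the value $P_0$, we have $P=VP_0V^{-1}$ with $V=PP_0+(1-P)(1-P_0)$.

Put $L_{(z_1,z_2,g)}=\det E_{(z_1,z_2,g)}$ and $L_{(z_2,z_1,g)}=L_{(z_1,z_2,g)}^*$. Near $z_1=z_2$ we have $E=0$ and both lines are $\CC$. For $z_1\geq z_2\geq z_3$ there is an orthogonal decomposition
\begin{equation}\label{eq:sum}
E_{(z_1,z_3,g)}=E_{(z_1,z_2,g)}\oplus E_{(z_2,z_3,g)} .
\end{equation}
The wedge product therefore gives an associative product on $L$ over ordered triples. It extends to all triples by duality, exactly as in \cite[Section 3]{MS}, where only \eqref{eq:sum} is used.

We call $(L,Y)$, and its restriction to any of the spaces above, the \emph{basic bundle gerbe}. Over $U(n)$ and $U_p(H)$ it is the gerbe of \cite{MS}. The group $U(H)$ acts on $\cU$ and $Y$ by conjugation and on $E$ through its action on $H$, and this preserves the product.

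\section{A bundle gerbe connection and its curvature}\label{sec:connection}

Following \cite{MS}, give $E$ the connection $P\circ d$ and let $\nabla$ be the induced connection on $L$. The connections on the two sides of \eqref{eq:sum} differ by an off-diagonal, hence traceless, one-form. So $\nabla$ is a bundle gerbe connection, and it is clearly unitary and $U(H)$-invariant.

Its curvature $F$ and moment $\mu$ change sign when $z_1$ and $z_2$ are interchanged, so we assume $z_1\geq z_2$. A section $s$ of $E$ is an $H$-valued function, and $\Lie_As=ds(A^\#)-As$. Applying $P$ gives $\Lie_As=P\,ds(A^\#)-PAs$. Hence, for skew-adjoint $A\in B(H)$,
\begin{equation}\label{eq:Fmu}
F=\tr(P\,dP\,dP),\qquad\mu(A)=-\tr(AP).
\end{equation}

For an operator valued function $a$ with resolvent $R$ write
$$
W_\xi(a)=R\,da\,R\,da\,R .
$$
The next result is a version of \cite[Proposition 4.1]{MS} which needs no summability, because the trace is taken after the integral.

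\begin{proposition}\label{prop:curvature}
With $C$ as in \eqref{eq:P}, the form $\oint_CW_\xi(g)d\xi$ takes values in $\cL_1$, and
$$
F=\frac{i}{4\pi}\tr\oint_CW_\xi(g)\,d\xi .
$$
\end{proposition}

The proof is in Appendix~\ref{app:curvature}.

\section{A curving on the Fredholm unitaries}\label{sec:curving}

In finite dimensions, collapsing the contour in \eqref{eq:MS} onto the branch cut turns it into $\frac{i}{4\pi}\tr\int_0^{z\infty}W_\xi(g)d\xi$, an integral along the ray through $z$. We will subtract from this operator another one which does not depend on $z$.

Fix a self-adjoint operator $k$, with all eigenvalues in $(0,1)$, such that $1-k$ is trace class. For example, take $ke_j=(1-2^{-j})e_j$. Put $g_+=k^{-1}g$ and $g_-=kg$.

\begin{lemma}\label{lem:invertible}
Let $g$ be unitary and $\xi\notin\ess(g)$. Then $\xi-g_+$ is invertible if $|\xi|\leq1$, and $\xi-g_-$ is invertible if $|\xi|\geq1$.
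\end{lemma}

\begin{proof}
Both operators are compact perturbations of the normal Fredholm operator $\xi-g$, so they are Fredholm of index zero. They are injective because $\|g_-v\|<\|v\|<\|g_+v\|$ for $v\neq0$.
\end{proof}

\begin{theorem}\label{thm:fredholm}
Define a two-form on $Y$ by
\begin{equation}\label{eq:fk}
f_k(z,g)=\frac{i}{4\pi}\tr\left(\int_0^{z\infty}W_\xi(g)d\xi-\int_0^{-1}W_\xi(g_+)d\xi-\int_{-1}^{-\infty}W_\xi(g_-)d\xi\right),
\end{equation}
where the paths of integration are straight. Then we have:

\noindent(a) $f_k$ is well defined and real analytic, and is a curving for $\nabla$ over all of $\cU$;

\noindent(b) its three-curvature is
$$
\omega_k=-\frac{i}{12\pi}\tr\Big[\big((k+g)^{-1}dg\big)^3-\big((k^{-1}+g)^{-1}dg\big)^3\Big];
$$

\noindent(c) the Dixmier--Douady class of $(L,Y)$ generates $H^3(\cU,\ZZ)\cong\ZZ$, and its real image is represented by $\omega_k/2\pi i$.
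\end{theorem}

\begin{proof}
The integrals converge in operator norm, since $W_\xi=O(|\xi|^{-3})$ at infinity. By Lemma~\ref{lem:invertible}, the closed sector with directions in $[-1,z]$ contains no spectrum of $g_+$ in $|\xi|\leq1$, and no spectrum of $g_-$ in $|\xi|\geq1$. By Cauchy's theorem the operator in brackets in \eqref{eq:fk} is therefore equal to
\begin{multline}\label{eq:rearranged}
\int_0^z\big(W_\xi(g)-W_\xi(g_+)\big)d\xi+\int_z^{z\infty}\big(W_\xi(g)-W_\xi(g_-)\big)d\xi\\
+\int_{-1}^z\big(W_\xi(g_+)-W_\xi(g_-)\big)d\xi,
\end{multline}
where the last integral is along the arc $[-1,z]$.

The pairs $(g,g_+)$, $(g,g_-)$ and $(g_+,g_-)$ are bounded linear functions of $g\in B(H)$ with values in $\cD$. So each integrand is trace class. It extends holomorphically in $g$ to a neighbourhood in $B(H)$ which can be chosen independently of $\xi$ on the path, and the second is uniformly $O(|\xi|^{-3})$ in trace norm. A small rotation of the ray in \eqref{eq:fk} crosses no spectrum, so locally $z$ can be held fixed. Hence $f_k$ is well defined and real analytic.

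If $z_1\geq z_2$, the last two terms of \eqref{eq:fk} cancel in $\delta(f_k)$. The path going out along the ray through $z_2$ and back along the ray through $z_1$ can be deformed to $C$. Thus $\delta(f_k)=F$ by Proposition~\ref{prop:curvature}, and (a) is proved.

For (b), let $\gamma_\xi(a,a')=\tau(\alpha^3)$ be the form in Lemma~\ref{lem:transgression} for the pair $(a,a')\in\cD$. Applying part (a) of that lemma to the three terms of \eqref{eq:rearranged} gives
$$
df_k=-\frac{i}{12\pi}\Big(\gamma_z(g,g_+)-\gamma_0(g,g_+)-\gamma_z(g,g_-)+\gamma_z(g_+,g_-)-\gamma_{-1}(g_+,g_-)\Big).
$$
The three terms at $z$ cancel. Also $\gamma_0(g,g_+)=0$, because $g_+^{-1}dg_+=g^{-1}dg$. Finally $(-1-g_\pm)^{-1}dg_\pm=-(k^{\pm1}+g)^{-1}dg$, and this gives (b).

For (c), the inclusions $\varinjlim U(n)\to U_\cK\to\cU$ are weak homotopy equivalences, by \cite{Pal} and \cite[Lemma 6.1]{KL}. So restriction to $U(2)$ is an isomorphism on $H^3(\,\cdot\,,\ZZ)$. Over $U(2)$ the real class of the gerbe is $[\nu]$ by \cite[Theorem 5.1]{MS}, and this is the image of a generator. The last assertion follows from Section~\ref{sec:gerbes}.
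\end{proof}

The theorem applies in particular to index gerbes. Let $D$ be a family of self-adjoint Fredholm operators on $H$, bounded or not, whose resolvent $(D+i)^{-1}$ is smooth in norm. The Cayley transform $(D-i)(D+i)^{-1}$ is a smooth map into $\cU$, and it pulls $L$ back to the determinant lines of the spectral subspaces of $D$. So $f_k$ gives a curving for that gerbe with no assumption on the growth of eigenvalues, and even when the resolvent is not compact.

\section{Equivariant curvings}\label{sec:equiv}

For $z\in U_0(1)$ let $\log_z$ be the branch of the logarithm which is cut along the ray through $z$ and vanishes at $1$. We will subtract from it a function $\phi$ which does not depend on $z$. There are two cases.

\smallskip
\noindent\emph{Case I.} The base is $\cU_J$, where $J$ has positive length, and $\phi\in C^\infty(U(1))$ is any function equal to $\log_{-1}$ outside $J$.

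\smallskip
\noindent\emph{Case II.} The base is $U_\cI$, where $\cI\subset\cL_m$ for an integer $m\geq3$, and $\phi$ is the Taylor polynomial $\phi_m(\xi)=-\sum_{j=1}^{m-1}(1-\xi)^j/j$.

\smallskip
In both cases put $h_z=\log_z-\phi$ and $\psi=\xi^{-1}-\phi'$. In Case I the function $\psi$ is supported in $J$, and in Case II it is $\xi^{-1}(1-\xi)^{m-1}$. The notation of Section~\ref{sec:calculus} now refers to $a=g$.

\begin{theorem}\label{thm:equiv}
In either case, and for skew-adjoint $A\in B(H)$, define
$$
f_\phi(z,g)=\frac1{4\pi i}\tr S_{h_z},\qquad b_\phi(A)(z,g)=\frac1{2\pi i}\tr\big(A\,h_z(g)\big).
$$
Then we have:

\noindent(a) $(f_\phi,b_\phi)$ is a $U(H)$-equivariant curving for $\nabla$, which is real analytic in Case II;

\noindent(b) its equivariant three-curvature is $\omega_\phi+\eta_\phi(A)$, where
$$
\omega_\phi=\frac1{12\pi i}\tr(S_\psi\,dg),\qquad\eta_\phi(A)=\frac1{4\pi i}\tr\big(A(\psi(g)\,dg+dg\,\psi(g))\big);
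$$

\noindent(c) $\omega_\phi/2\pi i$ represents the real Dixmier--Douady class of the basic bundle gerbe.
\end{theorem}

By restriction, Case I applies to $U_\cI$ for every Banach ideal $\cI$. In Case II, writing $x=1-g$ and $\omega_m=\omega_{\phi_m}$, formula \eqref{eq:monomial} gives
\begin{equation}\label{eq:omegam}
\omega_m=-\frac{i}{12\pi}\tr\Big[(g^{-1}dg)^3-\sum_{\substack{r,s,t\geq0\\ r+s+t\leq m-4}}x^r\,dg\,x^s\,dg\,x^t\,dg\Big].
\end{equation}
Thus $\omega_3=2\pi i\nu$ on $U_p(H)$ for all $p\leq3$. When $p\leq2$ we have $\tr S_{\phi_3}=-\frac12\tr(dg\,dg)=0$ and $\tr W_\xi(g)=-\tr(R\,dg\,R^2dg)$, so $f_{\phi_3}$ is exactly the curving \eqref{eq:MS}.

We first show that the traces exist. Work near a point $(z_0,g_0)\in Y$. There $h_z=h_{z_0}$ near $\spec(g)$, so we may replace $h_z$ by a fixed function $h$.

In Case I, $h_{z_0}$ vanishes outside the arc $J\cup[-1,z_0]$, which misses $\ess(g_0)$. Choose a slightly larger closed arc $J'\subset U_0(1)$ which still misses $\ess(g_0)$ and whose endpoints are not in $\spec(g_0)$. Smooth out the jump of $h_{z_0}$ in a small neighbourhood of $z_0$. This gives $h\in C^\infty(U(1))$, supported in $J'$, with $h'=\psi$ near $\spec(g)$. Let $\Pi$ be the spectral projection of $g$ for $J'$. As in Section~\ref{sec:basic}, it has finite rank and is smooth as a map into $\cL_1$. Put
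\begin{equation}\label{eq:gtilde}
\tilde g=g(1-\Pi)+\Pi .
\end{equation}
Then $(g,\tilde g)$ is a smooth map into $\cD$. It is locally uniformly tempered, since $\tilde g$ is unitary and $\|g^j-\tilde g^j\|_1\leq2\tr\Pi$.

The spectrum of $\tilde g$ misses $J'$, so the functional calculus of $\tilde g$ vanishes on $h$ and on $h'$. Each of $h(g)$, $T_h(X)$ for $X\in B(H)$, $S_h$, $\psi(g)$ and $S_\psi\,dg$ is therefore the difference of the two entries of the corresponding expression in $\cD$. Hence they are all smooth with values in $\cL_1$.

In Case II it is enough to treat $\cI=\cL_m$. We have $h=(1-\xi)^mv$ with $v$ holomorphic off the cut. Let $X,X_1,X_2\in\cL_m$. By \eqref{eq:leibniz}, each of $h(g)$, $T_h(X)$ and $T_h(X_1,X_2)$ is a finite sum of products of the following kind. There are $m$ factors taken from $x,X,X_1,X_2$, and one further factor, which is $v(g)$ or a value of $T_v$. This last factor is bounded and, by \eqref{eq:T}, analytic in $g$. H\"older's inequality shows that the products are analytic with values in $\cL_1$. The same argument applies to $\psi(g)X$ and $S_\psi\,dg$.

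We can now prove (a). Equivariance is clear from the formulae. If $z_1\geq z_2$ then, near $\spec(g)$, we have $h_{z_2}-h_{z_1}=-2\pi i\chi$, where $\chi$ is the characteristic function of the sector between $z_2$ and $z_1$. Since $\chi(g)=P$ and $S_\chi=\frac1{2\pi i}\oint_CW_\xi(g)d\xi$, Proposition~\ref{prop:curvature} and \eqref{eq:Fmu} give
$$
\delta(f_\phi)=-\tfrac12\tr S_\chi=F,\qquad\delta(b_\phi(A))=-\tr(AP)=\mu(A).
$$
Part (b) is proved in Appendix~\ref{app:equiv}, and (c) then follows from Section~\ref{sec:gerbes}.

\section{The size of the three-curvature}\label{sec:size}

For a three-form $\omega$ on $U_\cI$ let $|\omega|_g$ be the supremum of $|\omega_g(X_1,X_2,X_3)|$ over tangent vectors at $g$ with $\|X_j\|_\cI\leq1$. Let $N_J(g)$ be the number of eigenvalues of $g$ in $J$, counted with multiplicity.

\begin{theorem}\label{thm:size}
Let $\cI$ be any Banach ideal. Then we have:

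\noindent(a) the three-curvature $\omega$ of any connection and curving on the basic bundle gerbe over $U_\cI$ satisfies
$$
\sup_{g\in U(n)}|\omega|_g\geq\frac{\kappa(n)}{24\pi}\qquad(n\geq2),
$$
even if only vectors tangent to $U(n)$ are used;

\noindent(b) for $\phi$ as in Case I there is a constant $C_\phi$, independent of $\cI$, such that
$$
|\omega_\phi|_g\leq C_\phi\,\kappa(N_J(g))\qquad(g\in U_\cI).
$$
In particular $\sup_{g\in U(n)}|\omega_\phi|_g\leq C_\phi\,\kappa(n)$.
\end{theorem}

\begin{proof}
(a) The restriction of $\omega$ to $U(n)$ is cohomologous to $2\pi i\nu$. Its average over left and right translations is a bi-invariant form in the same class. A class on a compact connected group has only one bi-invariant representative, so the average is $2\pi i\nu$. Translations are isometries, so the supremum in question is at least the norm of $2\pi i\nu|_{U(n)}$ at the identity.

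Let $l=\lfloor n/2\rfloor$ and let $D$ be a positive diagonal $l\times l$ matrix with $\|D\|_\cI\leq1$. Put $X_j=i\sigma_j\otimes D\in\fu(n)$, where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. Then $\|X_j\|_\cI\leq2$ and $\tr(g^{-1}dg)^3(X_1,X_2,X_3)=12\tr D^3$. The norm is therefore at least $\kappa(l)/8\pi$. Finally $\kappa(n)\leq3\kappa(l)$, since $n\leq3l$.

(b) Let $\Pi$ be the spectral projection of $g$ for $J$, which has rank $N=N_J(g)$, and let $Q=1-\Pi$. The operator $QT_\psi(X_1Q,X_2)Q$ is $T_\psi(QX_1Q,QX_2Q)$ calculated for the restriction of $g$ to $QH$. It vanishes, because the spectrum of that restriction misses the support of $\psi$. Hence
$$
T_\psi(X_1,X_2)=\Pi T_\psi(X_1,X_2)+QT_\psi(X_1\Pi,X_2)+QT_\psi(X_1Q,X_2)\Pi .
$$
Multiply by $X_3$, take the trace, and expand $\psi$ in its Fourier series using \eqref{eq:monomial}. The coefficient $\hat\psi(j)$ multiplies at most $3j^2$ terms. Each has the form $\tr(\Pi Z_1Z_2Z_3)$, where $Z_1,Z_2,Z_3$ are $X_1,X_2,X_3$ in some order, multiplied on either side by contractions. If $\|X_j\|_\cI\leq1$, the inequalities of Ky Fan and Horn \cite{GK}, followed by H\"older's, give
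$$
|\tr(\Pi Z_1Z_2Z_3)|\leq\sum_{j\leq N}s_j(Z_1Z_2Z_3)\leq\sum_{j\leq N}s_j(X_1)s_j(X_2)s_j(X_3)\leq\kappa(N).
$$
Summing over the six orderings of the $X_j$ proves (b) with $C_\phi=\frac3{2\pi}\sum_jj^2|\hat\psi(j)|$.
\end{proof}

This gives the exact range in which the three-curvature found in \cite{MS} is available.

\begin{corollary}\label{cor:three}
The following are equivalent:

\noindent(a) $\cI\subset\cL_3$;

\noindent(b) some connection and curving on the basic bundle gerbe over $U_\cI$ has a three-curvature which restricts to $2\pi i\nu$ on every $U(n)$;

\noindent(c) some connection and curving has left invariant three-curvature;

\noindent(d) some connection and curving has bounded three-curvature.
\end{corollary}

\begin{proof}
If (a) holds then $\omega_3=2\pi i\nu$ has the other three properties. Each of those properties bounds the norm of $\omega|_{U(n)}$ independently of $n$. In (b) and (c) the bound is $|\omega|_1$. By Theorem~\ref{thm:size}(a), $\kappa$ is then bounded, which is (a).
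\end{proof}

\begin{corollary}\label{cor:growth}
Let $3<p<\infty$. There is a constant $c_p>0$ such that the three-curvature of every connection and curving on the basic bundle gerbe over $U_p(H)$ satisfies
$$
\sup\{|\omega|_g \mid \|g-1\|_p\leq r\}\geq c_p\,r^{p-3}\qquad(r\geq4).
$$
The three-curvatures of Theorem~\ref{thm:equiv}, in Case I and in Case II with $m\geq p$, satisfy $|\omega_\phi|_g\leq C\|g-1\|_p^{p-3}$ for a constant $C=C(\phi,p)$.
\end{corollary}

\begin{proof}
For the lower bound take $n=\lfloor(r/2)^p\rfloor$ in Theorem~\ref{thm:size}(a), noting that $\|g-1\|_p\leq2n^{1/p}$ on $U(n)$. In Case I the upper bound follows from Theorem~\ref{thm:size}(b) and $N_J(g)\leq\|g-1\|_p^p/\operatorname{dist}(1,J)^p$.

In Case II apply \eqref{eq:leibniz} to $\psi=(1-\xi)^{m-1}\xi^{-1}$. This expresses $\omega_m$ as a finite sum of traces of products of three factors $dg$, at least $m-3$ factors $x=1-g$, and unitaries. Put $q=p(m-3)/(p-3)\geq p$. Since $\|x\|\leq2$, H\"older's inequality bounds each trace by a multiple of
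$$
\|x\|_q^{m-3}\leq\big(2^{q-p}\|x\|_p^p\big)^{(m-3)/q},
$$
which is a multiple of $\|x\|_p^{p-3}$.
\end{proof}

\section{Obstructions to invariance}\label{sec:obstruction}

The curving of Theorem~\ref{thm:fredholm} is analytic but not invariant. Those of Theorem~\ref{thm:equiv} are invariant, but they need an arc of positive length, and are analytic only under a summability hypothesis. We now show that these restrictions are necessary.

\begin{theorem}\label{thm:obstruction}
Consider all connections and curvings on the basic bundle gerbe, and let $U(H)$ act by conjugation. Then we have:

\noindent(a) over $\cU_J$ there is one with invariant three-curvature if and only if $J$ has positive length, so that there is none over $\cU$;

\noindent(b) over $U_\cI$ there is one with invariant, real analytic three-curvature if and only if $\cI\subset\cL_p$ for some $p<\infty$.
\end{theorem}

Theorem~\ref{thm:equiv} gives the existence statements. For the converses we use the standard device of extracting the diagonal of a multilinear form with random signs. Group the basis of $H$ into consecutive blocks of length $n$, so that $H=\CC^n\otimes\ell^2$. For $X\in\fu(n)$ let $X^{(j)}$ be the copy of $X$ acting in the $j$-th block.

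\begin{lemma}\label{lem:signs}
Let $\Lambda$ be a continuous $r$-linear form on $\fu_\cI$ which is invariant under finite permutations of the blocks. If $\cI\not\subset\cL_r$ then $\Lambda(X_1^{(1)},\dots,X_r^{(1)})=0$ for all $X_1,\dots,X_r\in\fu(n)$.
\end{lemma}

\begin{proof}
Let $D=\operatorname{diag}(d_1,\dots,d_N)$ be positive with $\|D\|_\cI\leq1$. Take independent uniformly distributed signs $\epsilon_{sj}$ for $s<r$ and $j\leq N$, and put $\epsilon_{rj}=\prod_{s<r}\epsilon_{sj}$. The operators $Z_s=\sum_j\epsilon_{sj}d_jX_s^{(j)}$ satisfy $\|Z_s\|_\cI\leq n\|X_s\|$, as one sees by diagonalising $X_s$. The expectation of $\epsilon_{1j_1}\cdots\epsilon_{rj_r}$ is one if $j_1=\dots=j_r$ and zero otherwise. So the expectation of $\Lambda(Z_1,\dots,Z_r)$ is
$$
\sum_jd_j^r\,\Lambda(X_1^{(j)},\dots,X_r^{(j)})=\Lambda(X_1^{(1)},\dots,X_r^{(1)})\sum_jd_j^r .
$$
This is bounded independently of $N$ and $D$, whereas $\kappa_r$ is unbounded.
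\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Any three-curvature restricts on $U(2)$ to a form in the non-zero class $2\pi i[\nu]$. In each case we will show that the hypotheses force this restriction to vanish. We use blocks of length two.

(a) Let $\omega$ be an invariant three-form on $\cU$. Let $g_0\in U(2)$ not have $-1$ as an eigenvalue, and write $g_0=e^Z$ with $Z\in\fu(2)$ and $\|Z\|<\pi$. Fix $X_1,X_2,X_3\in\fu(2)$. Write $H=\CC^2\oplus H'$, where $H'=\CC^2\otimes\ell^2$ is the sum of the remaining blocks. For a Fredholm unitary $v$ on $H'$ put
$$
u(v)=\omega_{g_0\oplus v}(g_0X_1\oplus0,\ g_0X_2\oplus0,\ g_0X_3\oplus0).
$$
This is a smooth function of $v$, invariant under conjugation by $U(H')$. We want to show that $u(1)=0$.

The unitaries $v_t=e^{tZ}\otimes1$, $0\leq t\leq1$, do not have $-1$ in their spectrum. For fixed $t$ and self-adjoint $B\in B(\ell^2)$ put
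$$
\lambda(B)=\frac{d}{ds}\Big|_{s=0}u\big(v_te^{sZ\otimes B}\big).
$$
Then $\lambda$ is real linear and invariant under unitary conjugation of $B$. It therefore takes a single value $c$ on all projections of infinite rank and corank. Such a projection is a sum of two others, so $c=2c$ and $c=0$. The identity is also a sum of two such projections, so $\frac{d}{dt}u(v_t)=\lambda(1)=0$. Hence $u(1)=u(v_1)$.

Now $G=g_0\oplus v_1$ equals $g_0$ in every block, so it commutes with permutations of the blocks. Since $\cK\not\subset\cL_3$, Lemma~\ref{lem:signs} applies to the form
$$
\Lambda(Z_1,Z_2,Z_3)=\omega_G(GZ_1,GZ_2,GZ_3)
$$
on $\fu_\cK$, and gives $u(v_1)=0$. Thus $\omega|_{U(2)}$ vanishes at $g_0$. Such points are dense, so $\omega|_{U(2)}=0$.

(b) Let $\omega$ be an invariant three-form on $U_\cI$. The exponential map is equivariant, so the $j$-th derivative at $0$ of $\exp^*\omega$ is a continuous invariant $(j+3)$-linear form on $\fu_\cI$. By Lemma~\ref{lem:signs} it vanishes on $\fu(2)$ unless $\cI\subset\cL_{j+3}$. If $\cI$ lies in no Schatten class then $\omega|_{U(2)}$ vanishes to infinite order at the identity. If $\omega$ is also real analytic, this forces $\omega|_{U(2)}=0$.
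\end{proof}

The proof of (b), with blocks of length $n$, also shows that the subtraction in \eqref{eq:omegam} cannot be reduced. If $m\geq4$ is the least integer with $\cI\subset\cL_m$, then on each $U(n)$ every invariant three-curvature has vanishing Taylor coefficients at the identity in orders $0,\dots,m-4$. These are precisely the orders removed from the basic form in $\omega_m$.

\appendix

\section{Proof of Proposition~\ref{prop:curvature}}\label{app:curvature}

Fix a point of $Y^{[2]}$ with $z_1\geq z_2$. Let $\lambda_j$ be the eigenvalues of $g$ inside $C$ and $P_j$ the corresponding projections, and put $Q=1-P$. Write the resolvent as $R=R_P+R_Q$, where $R_P=\sum_j(\xi-\lambda_j)^{-1}P_j$ has finite rank and $R_Q=QR$ is holomorphic inside $C$. Then
$$
W_\xi(g)=R_P\,dg\,R\,dg\,R+R_Q\,dg\,R_P\,dg\,R+R_Q\,dg\,R_Q\,dg\,R_P+R_Q\,dg\,R_Q\,dg\,R_Q .
$$
The last term integrates to zero. The other three are continuous in trace norm along $C$, so the integral is trace class. Since $R_PR_Q=0$, their total trace is
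$$
\tr(R_P^2\,dg\,R_P\,dg)+\tr(R_P^2\,dg\,R_Q\,dg)-\tr(R_P\,dg\,R_Q^2\,dg),
$$
where the sign comes from moving one $dg$ past the other.

The first of these is rational in $\xi$, has all its poles inside $C$, and is $O(|\xi|^{-3})$ at infinity. It therefore integrates to zero. Integration by parts, using $\partial_\xi R_P=-R_P^2$ and $\partial_\xi R_Q=-R_Q^2$, shows that the second and third contribute equally. Taking residues, we obtain
\begin{equation}\label{eq:residue}
\tr\oint_CW_\xi(g)d\xi=-4\pi i\sum_j\tr\big(P_j\,dg\,R_Q(\lambda_j)^2\,dg\big).
\end{equation}

On the other hand, differentiating \eqref{eq:P} gives $dP=\frac1{2\pi i}\oint_CR\,dg\,R\,d\xi$, and so
$$
P_j\,dP\,Q=P_j\,dg\,R_Q(\lambda_j),\qquad Q\,dP\,P_j=R_Q(\lambda_j)\,dg\,P_j .
$$
As $P\,dP\,P=0$, we have $F=\sum_j\tr(P_j\,dP\,Q\,dP\,P_j)$, which is the sum on the right of \eqref{eq:residue}. The proposition follows.

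\section{Proof of Theorem~\ref{thm:equiv} part ({\rm b})}\label{app:equiv}

We work locally, with $h$ as in Section~\ref{sec:equiv}. In particular $f_\phi$ and $b_\phi$ do not depend on $z$.

In Case I apply Lemma~\ref{lem:transgression}(b) to the map $(g,\tilde g)$ into $\cD$ given by \eqref{eq:gtilde}. The terms coming from $\tilde g$ vanish, and $h'=\psi$ near $\spec(g)$. Hence
\begin{equation}\label{eq:dS}
d\tr S_h=\tfrac13\tr(S_\psi\,dg),
\end{equation}
which says that $df_\phi=\pi^*\omega_\phi$.

In Case II we may again take $\cI=\cL_m$. The same lemma, applied to the algebra of $n\times n$ matrices, proves \eqref{eq:dS} after restriction to $U(n)$. Both sides of \eqref{eq:dS} are continuous on $U_m(H)$. The union of the $\fu(n)$ is dense in $\fu_{\cL_m}$ and the exponential map is onto, so points and tangent vectors of $U_m(H)$ can be approximated by those of the $U(n)$. Thus \eqref{eq:dS} holds in Case II as well.

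It remains to calculate $\eta_\phi$. We claim that
\begin{equation}\label{eq:traceT}
\tr T_h(X)=\tr(\psi(g)X)
\end{equation}
for $X\in B(H)$ in Case I and for $X\in\cL_m$ in Case II. If $v$ is an eigenvector of $g$ with eigenvalue $\lambda$, then $\langle T_h(X)v,v\rangle=h'(\lambda)\langle Xv,v\rangle$. This is immediate for $h=\xi^j$ and so holds in general. In Case II there is an orthonormal basis of eigenvectors, and \eqref{eq:traceT} follows. In Case I there is such a basis for $\Pi H$, and the compressions of $T_h(X)$ and $\psi(g)X$ to $(1-\Pi)H$ both vanish, so \eqref{eq:traceT} follows again.

The vector field generated by $A$ is $A^\#=[A,g]$, and $R[A,g]R=AR-RA$. Substituting this in \eqref{eq:T} gives
\begin{align*}
T_h([A,g],X)&=AT_h(X)-T_h(AX),\\
T_h(X,[A,g])&=T_h(XA)-T_h(X)A
\end{align*}
for Laurent polynomials $h$, and hence for all $h$. For a tangent vector $X$, all four terms on the right are trace class. Subtracting, taking traces and using \eqref{eq:traceT}, we find
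$$
(\iota_{A^\#}f_\phi)(X)=\frac1{2\pi i}\tr\big(AT_h(X)\big)-\frac1{4\pi i}\tr\big(\psi(g)(AX+XA)\big).
$$
The first term is $db_\phi(A)(X)$, because $d(h(g))=T_h(dg)$. Therefore
$$
db_\phi(A)-\iota_{A^\#}f_\phi=\frac1{4\pi i}\tr\big(A(\psi(g)\,dg+dg\,\psi(g))\big),
$$
as required.

\end{document}
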